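# Entropy-optimal graphons along the whole Erdős–Rényi curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon, Radin, Ren and Sadun proved that the entropy-maximizing graphon with edge density $\varepsilon$ and $H$-density slightly above $\varepsilon^{|E(H)|}$ is unique and bipodal, provided $\varepsilon$ avoids a finite exceptional set. We remove the exceptional set for a class of graphs containing all regular graphs, all starlike graphs and all graphs of maximum degree at most 8. For these graphs a single analytic phase borders the entire Erdős–Rényi curve from above. For every $H$ we bound the number of podes near every point of the curve. We show that exceptional densities cannot be removed in general: the optimizer can jump, and tripodal optimizers can accumulate on the curve. Finally, we determine the structure of upper-tail minimizers in a full neighbourhood of the critical point of the Lubetzky–Zhao phase boundary.

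## 1. Introduction

Let $H$ be a simple graph with $n$ vertices, none isolated, $\ell$ edges, vertex degrees $d_a$ and maximum degree $\Delta\ge2$. For a graphon $W$, let $e(W)$ be its edge density and $t(W)=t(H,W)$ its $H$-density. Write $W_x=W(x,\cdot)$ for its rows and $d(x)=\int W_x$ for its degrees. Put
$$I(u)=u\log u+(1-u)\log(1-u),\qquad L=I',\qquad \sigma=L^{-1},\qquad I(W)=\iint I(W(x,y)).$$
The entropy of $W$ is $-I(W)/2$.

An *optimizer at* $(\varepsilon,\delta)$ minimizes $I(W)$ subject to $e(W)=\varepsilon$ and $t(W)=\varepsilon^\ell+\delta$. One exists whenever the constraints are feasible, by compactness in the cut metric and lower semicontinuity of $I$ [CV]. Uniqueness is always up to relabelling.

A graphon has $m$ *podes* if it is a step function with $m$ parts of positive measure and distinct rows. A statement holds *just above* $\varepsilon_0$ if it holds for all $(\varepsilon,\delta)$ with $\delta>0$ in some neighbourhood of $(\varepsilon_0,0)$.

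### Previous results

- Kenyon, Radin, Ren and Sadun [KRRS] proved that for $\varepsilon$ outside a finite set and small $\delta>0$, the optimizer is unique, bipodal and analytic. For $k$-starlike $H$ (all degrees $1$ or $k$), the excluded density is $(k-1)/k$. They reported numerical evidence that the regions on its two sides belong to one phase. For general $H$, they left open whether the limiting cross density $p_{12}$ is continuous across the exceptional set.
- For stars, all optimizers have finitely many podes [KRRS2]. Radin and Sadun [RS1] closed the gap at $\varepsilon=1/2$ when $H$ is the 2-star.
- Neeman, Radin and Sadun [NRS] sharpened the asymptotics for odd cycles with $\varepsilon>1/2$.
- Lim, Im, Kim, Nam and Yang [LIKNY] treated the upper-tail problem for $k$-regular $H$. They proved uniqueness and bipodality near the Lubetzky–Zhao boundary away from the density $(k-1)/k$. At that density they obtained these conclusions along one curve.

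To my knowledge, a full neighbourhood of an exceptional density had been treated only for the 2-star. In particular, the triangle at $\varepsilon=1/2$ was open.

### New results

**Theorem 1 (no exceptional densities).** Suppose every degree of $H$ other than $1$ lies in $[k,\Delta]$, where $k\ge2$ and
$$(k+\Delta-3)^2<8(k-1)(\Delta-1).\tag{1}$$
Then there is a continuous $\delta_0:(0,1)\to(0,\infty)$ such that, on the whole connected region $0<\varepsilon<1$, $0<\delta<\delta_0(\varepsilon)$, the optimizer is unique and bipodal. Its parameters and its entropy are analytic there.

Condition (1) holds for all starlike graphs, including cliques and cycles. It also holds whenever $\Delta\le8$, and whenever $\Delta-1\le(3+2\sqrt2)(k-1)$. In particular, Theorem 1 proves the single-phase prediction of [KRRS].

For general $H$, define
$$h_\varepsilon(u)=\sum_a\varepsilon^{\ell-d_a}u^{d_a},\qquad D_\varepsilon(u)=h_\varepsilon(u)-h_\varepsilon(\varepsilon)-h_\varepsilon'(\varepsilon)(u-\varepsilon),$$
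$$K_\varepsilon(u)=I(u)-I(\varepsilon)-L(\varepsilon)(u-\varepsilon),\qquad R(\varepsilon,u)=\frac{2K_\varepsilon(u)}{D_\varepsilon(u)}.$$
The function $R$ is $-2\psi$ in the notation of [KRRS]. It extends to a positive continuous function on $(0,1)\times[0,1]$, analytic in the interior. Set
$$\beta_*(\varepsilon)=\min_uR(\varepsilon,u),\qquad F_\varepsilon=2K_\varepsilon-\beta_*D_\varepsilon=D_\varepsilon\cdot(R-\beta_*)\ge0.$$
Since $F_\varepsilon'(0+)=-\infty$ and $F_\varepsilon'(1-)=+\infty$, the zeros of $F_\varepsilon$ lie in $(0,1)$. They are finite in number and have even order. Let $2m(\varepsilon)\ge4$ be their number, counted with multiplicity.

Call $\varepsilon$ *simple* if $m(\varepsilon)=2$. Equivalently, $R(\varepsilon,\cdot)$ has a unique minimizer $\zeta=\zeta(\varepsilon)$, and $R_{uu}>0$ there. The case $\zeta=\varepsilon$ is allowed.

**Theorem 2 (arbitrary $H$).** Let $q$ be the number of distinct degrees $\ge2$ in $H$.

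(a) Just above every $\varepsilon_0\in(0,1)$, every optimizer has at most $m(\varepsilon_0)\le q+1$ podes.

(b) Just above every simple $\varepsilon_0$, the optimizer is unique and bipodal. Its podes have different degrees. With the podes labelled by degree, its parameters are analytic in $(\varepsilon,\delta)$. The optimal entropy extends analytically to a full neighbourhood of $(\varepsilon_0,0)$.

(c) All but finitely many $\varepsilon$ are simple.

Part (a) is new, as is part (b) when $\zeta(\varepsilon_0)=\varepsilon_0$. The remainder gives an independent proof of the uniqueness and analyticity in [KRRS].

**Theorem 3 (exceptional densities exist).**

(a) Suppose $R(\varepsilon_0,\cdot)$ has more than one minimizer. Then the limiting cross density $\lim_{\delta\downarrow0}p_{12}$ jumps at $\varepsilon_0$, and there is no continuous family of bipodal optimizers just above $\varepsilon_0$. Such an $\varepsilon_0$ exists when $H$ consists of five 64-cycles sharing one vertex. Thus Theorem 1 does not extend to all graphs with $\Delta\le10$.

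(b) There are a connected $H$ with $q=2$ and an open subset of $\{\delta>0\}$, accumulating at a point $(\varepsilon_0,0)$, on which every optimizer has exactly three podes.

For the last result, let $H$ be $k$-regular and $0<p<r<1$. The upper-tail problem of Chatterjee and Varadhan [CV] is
$$\text{minimize }\iint K_p(W)\quad\text{subject to } t(W)\ge r^\ell.\tag{2}$$
Lubetzky and Zhao [LZ] determined when the minimizer is constant, and asked whether it is bipodal otherwise. The critical point of their phase boundary is given by $r_*=(k-1)/k$ and $L(p_*)=L(r_*)-1/r_*$.

**Theorem 4.** For all $(p,r)$ in a neighbourhood of $(p_*,r_*)$, the minimizer of (2) is unique. Wherever it is nonconstant, it is bipodal with parameters analytic in $(p,r)$.

Together with [LIKNY], this answers the question of [LZ] in a neighbourhood of the entire phase boundary.

At a nonsimple density I do not determine the optimizer on the line $\varepsilon=\varepsilon_0$ itself, beyond the bound in Theorem 2(a).

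### Method

Almost every row of an optimizer minimizes a one-vertex functional. We reduce that functional to a holomorphic function of one variable and count podes with Hurwitz's theorem, which requires no nondegeneracy. For uniqueness, we describe a bipodal graphon by the quadratic polynomial whose roots are its centred degrees. In these coordinates the exceptional density is a regular point of the optimality equations.

## 2. The scalar problem

Let $P(u)=u(1-u)h_\varepsilon''(u)$, so that
$$u(1-u)F_\varepsilon''(u)=2-\beta_*P(u).\tag{3}$$
Choose a vertex $a$ with probability proportional to $d_a(d_a-1)(u/\varepsilon)^{d_a}$. Put $Y=d_a-1$ and $\mu=\mathbb EY$. With $s=\log u$,
$$\partial_s\log P=\mu-\frac u{1-u},\qquad \partial_s^2\log P=\operatorname{Var}Y-\frac{u}{(1-u)^2}.$$
Hence at a critical point of $P$ in $(0,1)$,
$$\mu=\frac u{1-u},\qquad \partial_s^2\log P=\operatorname{Var}Y-\mu(\mu+1).\tag{4}$$

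**Lemma 5.**

(a) $m(\varepsilon)\le q+1$.

(b) Under (1), every $\varepsilon$ is simple.

(c) Strictly between any two distinct zeros of $F_\varepsilon$ lies a critical point of $P$. All critical points of $P$ in $(0,1)$ lie in $[1/2,\,1-1/\Delta]$.

*Proof.* (a) The right side of (3) has at most $2q+1$ monomials. By Descartes' rule it has at most $2q$ positive roots, with multiplicity. Rolle's theorem gives $2m-2\le2q$.

(b) Since $Y\in[k-1,\Delta-1]$, we have $\operatorname{Var}Y\le(\Delta-1-\mu)(\mu-k+1)$. Therefore
$$\operatorname{Var}Y-\mu(\mu+1)\le-2\mu^2+(k+\Delta-3)\mu-(k-1)(\Delta-1),$$
which is negative by (1). So every critical point of $P$ is a nondegenerate maximum, and $P'$ has at most one zero in $(0,1)$, with multiplicity. By (3) and Rolle's theorem, $F_\varepsilon$ has at most four zeros.

(c) Both zeros are also zeros of $F_\varepsilon'$, so $F_\varepsilon''$ has two distinct zeros between them. Now use (3), (4) and $1\le\mu\le\Delta-1$. ∎

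Let $\zeta_-(\varepsilon)\le\zeta_+(\varepsilon)$ be the smallest and largest minimizers of $R(\varepsilon,\cdot)$.

**Lemma 6.** Only finitely many $\varepsilon$ are not simple. Moreover, for every $\varepsilon_0$,
$$\lim_{\varepsilon\uparrow\varepsilon_0}\zeta(\varepsilon)=\zeta_+(\varepsilon_0),\qquad \lim_{\varepsilon\downarrow\varepsilon_0}\zeta(\varepsilon)=\zeta_-(\varepsilon_0).$$

*Proof.* Write $u=\varepsilon r$. Then $D_\varepsilon(u)=\varepsilon^\ell\bar D(r)$, where
$$\bar D(r)=\sum_a\big(r^{d_a}-1-d_a(r-1)\big).$$
Put $\Lambda(\varepsilon,r)=\log R(\varepsilon,\varepsilon r)$. Differentiating at fixed $r$ gives
$$\varepsilon\Lambda_\varepsilon=1-\ell+\frac{g(u)}{K(u)},\qquad K=K_\varepsilon,\qquad g(u)=\frac{\varepsilon-u}{1-\varepsilon}-\log\frac{1-u}{1-\varepsilon}.$$
Both $g$ and $K$ vanish to second order at $\varepsilon$, and $g''/K''=\chi$ with $\chi(u)=u/(1-u)$. Consequently
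$$g'K-gK'=\frac12\int_\varepsilon^u\!\!\int_\varepsilon^uK''(s)K''(s')\,(\chi(s)-\chi(s'))(s-s')\,ds\,ds'.$$
This is positive for $u\ne\varepsilon$. Like $K^2$, it has exact order $(u-\varepsilon)^4$ at $\varepsilon$. Thus $\Lambda_{\varepsilon r}>0$ throughout $0<r<1/\varepsilon$.

The functions $r_\pm=\zeta_\pm/\varepsilon$ are definable in the real exponential field, which is o-minimal [W]. Definable functions of one variable are $C^1$ outside a finite set [vdD]. Outside such a set, we may differentiate the identities
$$\Lambda(\varepsilon,r_+)=\Lambda(\varepsilon,r_-),\qquad \Lambda_r(\varepsilon,r_\pm)=0.$$
The first gives $\Lambda_\varepsilon(\varepsilon,r_+)=\Lambda_\varepsilon(\varepsilon,r_-)$, so $r_+=r_-$. The second gives $\Lambda_{rr}r_+'=-\Lambda_{\varepsilon r}\ne0$, so $\Lambda_{rr}\neq0$. Hence $\varepsilon$ is simple.

Let $r,r'$ be minimizers at $\varepsilon<\varepsilon'$ respectively. If $r'>r$, then
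$$\Lambda(\varepsilon',r')-\Lambda(\varepsilon',r)>\Lambda(\varepsilon,r')-\Lambda(\varepsilon,r)\ge0,$$
which is absurd. So $r'\le r$. Since limits of minimizers are minimizers, the one-sided limits follow. ∎

This proves Theorem 2(c).

## 3. The rows of an optimizer

In Sections 3–5, fix $\varepsilon_0\in(0,1)$ and consider a sequence of optimizers $W$ at points $(\varepsilon,\delta)\to(\varepsilon_0,0)$ with $\delta>0$. We suppress the index and pass to subsequences freely. This suffices: a property that holds along a subsequence of every such sequence holds just above $\varepsilon_0$. Without a subscript, $h,K,D,F$ refer to $\varepsilon_0$.

We first recall an expansion from [KRRS, §5]. Let $W$ be any graphon with $e(W)=\varepsilon$, and put $U=W-\varepsilon$ and $M_j=\int(d(x)/\varepsilon)^j\,dx$. For any fixed graph $G$,
$$t(G,W)=\varepsilon^{|E(G)|}\Big(1+\sum_{a\in V(G)}(M_{\deg_Ga}-1)\Big)+O(\|U\|_2^3).\tag{5}$$
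To see this, expand over the set of edges carrying a factor $U$. Sets with an isolated edge contribute zero. Stars with at least two edges give the displayed sum. Every other nonempty set contains a triangle, a three-edge path or two disjoint two-edge paths. Its contribution is at most $\|U\|_2^3$, because $|U|\le1$ and the operator with kernel $|U|$ has Hilbert–Schmidt norm $\|U\|_2$.

Note that $M_j=1+O(\|U\|_2^2)$. Also $M_j$ is nondecreasing in $j$, since
$$M_{j+1}-M_j=\int\big((d/\varepsilon)^j-1\big)(d/\varepsilon-1)\ge0.$$

Consider the test graphon $\varepsilon+s(\omega(x)+\omega(y))$, where $\omega=\pm1$ on the two halves of $[0,1]$. Its $H$-density is $\varepsilon^\ell+\frac12h_\varepsilon''(\varepsilon)s^2+O(s^3)$, and its value of $I$ is $I(\varepsilon)+O(s^2)$. So the constraints are feasible just above $\varepsilon_0$. Since $K_\varepsilon(u)\ge2(u-\varepsilon)^2$, optimizers satisfy
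$$2\|U\|_2^2\le I(W)-I(\varepsilon)=O(\delta).\tag{6}$$

For $f\in L^\infty[0,1]$, define
$$T(f)=\sum_a\int\prod_{b\sim a}f(x_b)\prod_{ij\in E(H-a)}W(x_i,x_j)\prod_{i\ne a}dx_i.$$
Then $\int T(W_x)\,dx=n\,t(W)$. The next lemma is a version, with bounded multipliers, of the "worth" principle of Radin and Sadun [RS2].

**Lemma 7.** Along a subsequence there are multipliers $(\alpha,\beta)\to(\alpha_0,\beta_0)$ such that almost every row $W_x$ minimizes
$$J(f)=2\int I(f)-2\alpha\int f-\beta T(f)$$
over measurable $f:[0,1]\to[0,1]$. Moreover $0<\beta_0\le\beta_*(\varepsilon_0)$ and $2\alpha_0+\beta_0h'(\varepsilon_0)=2L(\varepsilon_0)$.

*Proof.* Put
$$V(f)=\Big(2\int f-2\varepsilon,\ \ T(f)-n\,t(W),\ \ 2\int I(f)-2I(W)\Big)\in\mathbb R^3.$$
Given finitely many $f_i$ and small $s_i\ge0$, shrink $W$ onto a set of measure $1-\sum s_i$. Add new parts of measures $s_i$, joined to the old vertices by $f_i$, with value $0$ between new vertices. The triple $(e,t,I)$ of the resulting graphon is polynomial in $s$, with partial derivatives $V(f_i)$ at $s=0$.

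We claim that $(0,0,-1)$ is not interior to the convex cone generated by the vectors $V(f)$. Otherwise it is a combination, with strictly positive coefficients, of three linearly independent elements of the cone. Apply the inverse function theorem to the corresponding three-parameter family. It yields positive parameters that keep $e$ and $t$ fixed and decrease $I$, a contradiction.

By separation, there is a unit vector $\lambda$ with $\lambda_3\ge0$ and
$$\lambda_3V_3(f)-\lambda_1V_1(f)-\lambda_2V_2(f)\ge0\quad\text{for all }f.\tag{7}$$

Take $f\equiv\varepsilon$. Then $V_1=0$ and $-V_3\ge4\|U\|_2^2$. Applying (5) to $H$ and to each $H-a$ gives
$$-V_2=\varepsilon^\ell\sum_a\Big(M_{d_a}-1+\sum_{b\sim a}(M_{d_b}-M_{d_b-1})\Big)+O(\|U\|_2^3).$$
By (5) and (6), $0<\delta-O(\delta^{3/2})\le-V_2\le C\|U\|_2^2$. So (7) gives $\lambda_2\ge4\lambda_3/C\ge0$.

Pass to a subsequence with $\lambda\to\lambda^0$, and take $f\equiv u$ in (7). By (6), in the limit,
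$$2\lambda_3^0\big(I(u)-I(\varepsilon_0)\big)-2\lambda_1^0(u-\varepsilon_0)-\lambda_2^0\big(h(u)-h(\varepsilon_0)\big)\ge0\qquad(0\le u\le1).$$
The left side vanishes at $\varepsilon_0$, hence so does its derivative. It therefore equals $2\lambda_3^0K-\lambda_2^0D$. If $\lambda_3^0=0$, this forces $\lambda_2^0=0$ and then $\lambda_1^0=0$, which is impossible.

So we may set $\alpha=\lambda_1/\lambda_3$ and $\beta=\lambda_2/\lambda_3$, and their limits have the stated properties. Finally, (7) says that $J(f)\ge\int J(W_x)\,dx$ for all $f$. Hence almost every row is a minimizer. ∎

Summing over ordered pairs $(a,b)$ of adjacent vertices, define
$$\Gamma(f,g)=\frac12\sum_{(a,b)}\int\prod_{i\sim a,\ i\ne b}f(x_i)\prod_{j\sim b,\ j\ne a}g(x_j)\prod_{ij\in E(H-a-b)}W(x_i,x_j)\prod_{i\ne a,b}dx_i.$$
The gradient of $T$ at $f$ is the function $y\mapsto2\Gamma(f,W_y)$.

Let $f$ minimize $J$. Compare $f$ with $(1-s)f+sg$, use convexity of $I$, and let $s\downarrow0$. This shows that $f$ minimizes
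$$g\mapsto\int\big[I(g(y))-(\alpha+\beta\Gamma(f,W_y))g(y)\big]\,dy.$$
Minimizing pointwise, we obtain
$$W(x,y)=\sigma\big(\alpha+\beta\Gamma(W_x,W_y)\big)\quad\text{a.e.}\tag{8}$$
In particular, the values of $W$ stay in a fixed compact subset of $(0,1)$.

## 4. Counting podes

**Proposition 8.** Along a subsequence, $W$ is a step function with the following properties.

(i) $\|W_x-W_{x'}\|_\infty\le C|d(x)-d(x')|$ for almost all $x,x'$.

(ii) The degree of every pode is within $o(1)$ of a zero of $F$. At most $j$ podes have degree near a zero of order $2j$.

*Proof.* **Step 1: rows are uniformly almost constant.** Put
$$\Gamma_0(u,u')=\frac12\sum_{(a,b)}\varepsilon_0^{\ell+1-d_a-d_b}u^{d_a-1}(u')^{d_b-1},\qquad S(u)=\sigma\big(\alpha_0+\tfrac12\beta_0h'(u)\big).$$
Note that $\Gamma_0(u,\varepsilon_0)=h'(u)/2$. Replacing the factors $W$ and $W_y$ by $\varepsilon_0$, one at a time, gives
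$$\Gamma(W_x,W_y)=\tfrac12h'(d(x))+O\big(\|W-\varepsilon_0\|_1+\|W_y-\varepsilon_0\|_1\big).$$
Insert this in (8) and integrate over $y$. We get $\|W_x-S(d(x))\|_1=o(1)$, uniformly for almost all $x$. Hence
$$\operatorname*{ess\,sup}_x\|W_x-d(x)\|_1\to0.$$

For complex $f\in L^\infty$, define $\mathcal E(f)$ by
$$\Gamma(f,W_y)=\Gamma_0\Big(\int f,\ d(y)\Big)+\mathcal E(f)(y).$$
Replace each factor $W_y$ by $d(y)$ and each factor $W$ by $\varepsilon_0$. This shows that $\mathcal E(f)$ is a finite sum of multilinear maps on $L^\infty$, evaluated at $(f,\dots,f)$, whose norms are $o(1)$. So on the unit ball of $L^\infty$, both the supremum and the Lipschitz constant of $\mathcal E$ tend to zero.

**Step 2: rows lie on a holomorphic curve.** Choose a thin open rectangle $\Omega\subset\mathbb C$ containing $[0,1]$, such that
$$|\operatorname{Im}\beta\Gamma_0(u,u')|\le1\qquad(u\in\Omega,\ u'\in[0,1])$$
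along the whole sequence. On the strip $|\operatorname{Im}\theta|\le\pi/2$ we have $|\sigma(\theta)|\le1$ and $|\sigma'(\theta)|=|\sigma(\theta)\sigma(-\theta)|\le1$. So eventually, for all $u\in\Omega$, the map
$$f\mapsto\sigma\big(\alpha+\beta\Gamma_0(u,d(\cdot))+\beta\mathcal E(f)\big)$$
is a $\frac12$-contraction of the closed unit ball of complex $L^\infty$.

Its fixed point $f_u$ is the uniform limit of the iterates of $0$. It is therefore holomorphic in $u$, and takes values in $(0,1)$ for real $u$. By (8) and uniqueness of the fixed point,
$$W_x=f_{d(x)}\quad\text{for a.e. }x.\tag{9}$$
Cauchy's estimate now gives (i).

**Step 3: degrees are double zeros.** Put
$$\theta_u=\alpha+\beta\Gamma_0(u,d(\cdot))+\beta\mathcal E(f_u).$$
The function $\hat I(\theta)=\theta\sigma(\theta)-\log(1+e^\theta)$ is holomorphic on $|\operatorname{Im}\theta|<\pi$ and equals $I(\sigma(\theta))$ for real $\theta$. Define a holomorphic function on $\Omega$ by
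$$\varphi(u)=2\int\hat I(\theta_u)-2\alpha\int f_u-\beta T(f_u)-\min J.$$
For real $u$ we have $\varphi(u)=J(f_u)-\min J\ge0$. By (9) and Lemma 7, $d(x)$ is a zero of $\varphi$ of order at least two for almost every $x$.

The functions $\theta_u$ are uniformly bounded. Since $d\to\varepsilon_0$ in $L^1$, they converge in $L^1$ to the constant $\alpha_0+\frac12\beta_0h'(u)$, uniformly in $u$. Also
$$\min J=\int J(W_x)\,dx\to2I(\varepsilon_0)-2\alpha_0\varepsilon_0-\beta_0h(\varepsilon_0).$$
So $\varphi$ converges uniformly on $\Omega$ to a holomorphic function whose restriction to the real axis is $F_0\circ S$, where
$$F_0=2K-\beta_0D\ge0.$$

**Step 4: counting.** Like $F$, the function $F_0$ has finitely many zeros, all in $(0,1)$. At each such zero $u$ we have $F_0'(u)=0$, which says that $S(u)=u$. Since $\beta_0>0$, we have $S'>0$ on $(0,1]$. Hence $F_0\circ S$ and $F_0$ have the same zeros in $[0,1]$, with the same orders.

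By Hurwitz's theorem, $\varphi$ eventually has exactly $2j$ zeros in a small disc about a zero of $F_0$ of order $2j$. It has no zeros in the rest of $[0,1]$. So, off a null set, $d$ takes at most $j$ values in that disc and no values outside the discs. By (9) and symmetry, $W$ is a step function whose podes are the level sets of $d$.

If $\beta_0<\beta_*(\varepsilon_0)$, then $F_0=D\cdot(R-\beta_0)$ has only its double zero at $\varepsilon_0$. Then $W$ is constant, contradicting $\delta>0$. Hence $F_0=F$, which proves (ii). ∎

Proposition 8 and Lemma 5(a) prove Theorem 2(a).

## 5. Uniqueness and analyticity

Let $\varepsilon_0$ be simple and put $z_0=\zeta(\varepsilon_0)-\varepsilon_0$, which may be zero. By Proposition 8, $W$ has exactly two podes. The centred degree $X=d-\varepsilon$ takes two values $\xi_+>0>\xi_-$. As an unordered pair, they converge to $\{0,z_0\}$.

### Coordinates

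Put
$$z=\xi_++\xi_-\to z_0,\qquad v=-\xi_+\xi_-\to0.$$
The functions $1$ and $X$ span the functions that are constant on podes, and $W$ has degree function $\varepsilon+X$. So there is a unique $\kappa$ with
$$W(x,y)=w(X(x),X(y)),\qquad w(\xi,\xi')=\varepsilon+\xi+\xi'+\kappa\xi\xi'.$$
Conversely, any $(\varepsilon,z,v,\kappa)$ with $v>0$ determines a bipodal kernel of edge density $\varepsilon$. Its centred degrees $\xi_\pm$ and pode sizes $c_\pm$ are
$$\xi_\pm=\frac{z\pm\sqrt{z^2+4v}}2,\qquad c_\pm=\frac12\mp\frac z{2\sqrt{z^2+4v}}.\tag{10}$$

*The parameter $\kappa$ is bounded.* Let $\eta=\xi_+-\xi_-$, and let $p_{++},p_{+-},p_{--}$ be the values of $W$. By Proposition 8(i), the two rows differ by $O(\eta)$ in $L^\infty$. Since $\Gamma$ is a sum of bounded multilinear forms, its mixed second difference over the two rows is $O(\eta^2)$. So (8) gives
$$L(p_{++})-2L(p_{+-})+L(p_{--})=O(\eta^2).$$
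Now $p_{++}-2p_{+-}+p_{--}=\kappa\eta^2$. By Taylor expansion at $p_{+-}$, the left side above equals $L'(p_{+-})\kappa\eta^2+O(\eta^2)$. Hence $\kappa=O(1)$.

Pass to a subsequence with $\kappa\to\kappa_\infty$. The limiting values $w(0,0)$, $w(0,z_0)$ and $w(z_0,z_0)$ all lie in $(0,1)$.

### Analytic continuation to $v=0$

Regard $X$ as a random variable. For $g$ holomorphic near $\{0,z_0\}$, the residue theorem gives
$$\mathbb Eg(X)=\frac1{2\pi i}\oint\frac{(\xi-z)g(\xi)}{\xi^2-z\xi-v}\,d\xi,\qquad \mathbb E[Xg(X)]=\frac v{2\pi i}\oint\frac{g(\xi)}{\xi^2-z\xi-v}\,d\xi.$$
The contour consists of fixed small circles about $0$ and $z_0$, or one circle if $z_0=0$. Both expressions are analytic in $(z,v)$ near $(z_0,0)$, and
$$\mathbb Eg(X)=g(0)+v\,\frac{g(z)-g(0)-zg'(0)}{z^2}+O(v^2),$$
$$\mathbb E[Xg(X)]=v\,\frac{g(z)-g(0)}z+O(v^2).$$
Here and below, quotients are extended continuously to $z=0$.

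With independent copies of $X$,
$$I(W)=\mathbb E\,I(w(X,X')),\qquad t(W)=\mathbb E\prod_{ab\in E(H)}w(X_a,X_b).$$
Apply the preceding formulas in each variable. Differentiating in $\kappa$ produces a factor $XX'$ or $X_aX_b$, and hence a factor $v^2$. We obtain functions $A,B,A^\sharp,B^\sharp$, analytic near $(\varepsilon_0,z_0,0,\kappa_\infty)$, such that
$$I(W)=I(\varepsilon)+vA,\qquad t(W)=\varepsilon^\ell+vB,\qquad \partial_\kappa I(W)=v^2A^\sharp,\qquad\partial_\kappa t(W)=v^2B^\sharp.$$
At $v=0$, with $r=1+z/\varepsilon$, they are
$$A=\frac{2K_\varepsilon(\varepsilon+z)}{z^2},\qquad B=\frac{D_\varepsilon(\varepsilon+z)}{z^2}>0,$$
$$A^\sharp=\frac{L(\varepsilon+2z+\kappa z^2)-2L(\varepsilon+z)+L(\varepsilon)}{z^2},\qquad B^\sharp=\frac{\varepsilon^{\ell-1}}{z^2}\sum_{ab\in E(H)}(r^{d_a-1}-1)(r^{d_b-1}-1).$$
Of these four, only $A^\sharp$ depends on $\kappa$. It satisfies $\partial_\kappa A^\sharp=L'(w(z,z))>0$, including when $z=0$.

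### The optimality equations

Since $\partial_vt\to B>0$, the finite-dimensional Lagrange rule applies to $W$ in the variables $(z,v,\kappa)$. Call the multiplier $\gamma$. After division by powers of $v$, the constraint and the Lagrange equations read
$$vB-\delta=0,\qquad (vA)_v-\gamma(vB)_v=0,\qquad A_z-\gamma B_z=0,\qquad A^\sharp-\gamma B^\sharp=0.\tag{11}$$
The second equation gives $\gamma\to R(\varepsilon_0,\zeta(\varepsilon_0))=\beta_*(\varepsilon_0)$. In the limit the fourth equation determines $\kappa_\infty$ uniquely, by monotonicity of $A^\sharp$. Call this value $\kappa_0$. It does not depend on the sequence. Thus for all optimizers,
$$(v,\gamma,z,\kappa)\to(0,\beta_*(\varepsilon_0),z_0,\kappa_0)\quad\text{as }(\varepsilon,\delta)\to(\varepsilon_0,0).\tag{12}$$

At $v=0$ we have $A-\gamma B=B\cdot(R(\varepsilon,\varepsilon+z)-\gamma)$. So at the limit point, the Jacobian of (11) with respect to $(v,\gamma,z,\kappa)$ is
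$$\begin{pmatrix}B&0&0&0\\ *&-B&0&0\\ *&*&BR_{uu}&0\\ *&*&*&L'(w(z_0,z_0))\end{pmatrix}.$$
It is invertible because $\varepsilon_0$ is simple. By the analytic implicit function theorem, (11) has a locally unique solution, analytic in $(\varepsilon,\delta)$ on a full neighbourhood of $(\varepsilon_0,0)$.

By (12), just above $\varepsilon_0$ every optimizer is given by this solution. For $\delta>0$ we have $v>0$, so the quantities (10) and the three values of $W$ are analytic. The minimum of $I$ equals
$$I(\varepsilon)+\delta\,A/B,\tag{13}$$
which is analytic across $\delta=0$. This proves Theorem 2(b). With Lemma 5(b), it proves Theorem 1, since the labelling of podes by degree is globally consistent. ∎

### Asymptotics

Fix a simple $\varepsilon$ and let $\delta\downarrow0$. Then $z=\zeta-\varepsilon+O(\delta)$ and $v=\delta/B$, and the cross density $p_{12}=p_{+-}$ tends to $\zeta$.

If $\zeta=\varepsilon$, both podes have size $\frac12+O(\sqrt\delta)$. Their degrees are $\varepsilon\pm\sqrt{2\delta/h_\varepsilon''(\varepsilon)}+O(\delta)$.

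If $\zeta\ne\varepsilon$, one pode has size $\delta/D_\varepsilon(\zeta)+O(\delta^2)$. Its internal density tends to the solution $p_{11}$ of
$$L(p_{11})=2L(\zeta)-L(\varepsilon)+\beta_*\varepsilon^{\ell-1}\sum_{ab\in E(H)}\big((\zeta/\varepsilon)^{d_a-1}-1\big)\big((\zeta/\varepsilon)^{d_b-1}-1\big).$$
The last term vanishes only for forests of stars, and is missing from the statement in the 2015 preprint of [KRRS]. For the triangle the formula gives $L(p_{11})=(1-2/\varepsilon)L(\varepsilon)$, in agreement with [NRS].

## 6. Proof of Theorem 3

### Part (a)

Suppose $\zeta_-(\varepsilon_0)<\zeta_+(\varepsilon_0)$. By Lemma 6, the limiting cross density $\zeta(\varepsilon)$ jumps at $\varepsilon_0$.

Suppose there were a continuous family of bipodal optimizers just above $\varepsilon_0$. The sum $z$ of the two centred degrees would be continuous. By Proposition 8, it approaches a finite set as $(\varepsilon,\delta)\to(\varepsilon_0,0)$. Since half-discs are connected, $z$ would have a limit at $(\varepsilon_0,0)$. But $z(\varepsilon,0+)=\zeta(\varepsilon)-\varepsilon$ has different one-sided limits at $\varepsilon_0$, a contradiction.

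Now let $H$ consist of five 64-cycles sharing a vertex. It has 315 vertices of degree 2 and one of degree 10. At $u=\varepsilon$, the variable $Y$ of Section 2 equals $1$ with probability $7/8$ and $9$ with probability $1/8$. So $\mu=2$ and
$$\operatorname{Var}Y=7>6=\mu(\mu+1).$$
If $u=\varepsilon$ minimized $R(\varepsilon,\cdot)$, then $F_\varepsilon\ge0$ would vanish to order at least four at $\varepsilon$. By (3), we would have $P'(\varepsilon)=0$ and $P''(\varepsilon)\le0$, contradicting (4). So $\varepsilon$ is never a minimizer.

The sets $\{\varepsilon:\zeta_+(\varepsilon)\ge\varepsilon\}$ and $\{\varepsilon:\zeta_-(\varepsilon)\le\varepsilon\}$ are closed in $(0,1)$ and cover it. By Lemma 5(c), they contain $1/2$ and $9/10$ respectively. They therefore share a point $\varepsilon_0$, and $\zeta_-(\varepsilon_0)<\varepsilon_0<\zeta_+(\varepsilon_0)$. ∎

### Part (b)

Let $\Delta$ be large and even, and let $N=\lfloor(3/2)^\Delta\rfloor$. Let $H$ consist of $\Delta/2$ cycles sharing one vertex, with $N$ other vertices in total. Then
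$$\bar D(r)=N(r-1)^2+r^\Delta-1-\Delta(r-1).$$

**Step 1: a density with two minimizers.** In this step $\Delta\to\infty$, and all constants are absolute. For $\varepsilon\in[0.6,0.7]$ and $0\le r\le10/7$, Taylor's theorem gives $\bar D(r)=N(r-1)^2(1+o(1))$. So, uniformly in this range,
$$\tfrac12N\varepsilon^\ell R(\varepsilon,\varepsilon r)\to\frac{K_\varepsilon(\varepsilon r)}{(r-1)^2}.\tag{14}$$
On $[0,1/\varepsilon]$, the right side is positive and has the unique minimizer $r=(1-\varepsilon)/\varepsilon\le2/3$. This standard fact follows from the strict convexity of $I(u)$ as a function of $(u-\frac12)^2$; see also [NRS].

Hence every minimizer of $r\mapsto R(\varepsilon,\varepsilon r)$ satisfies either $r=(1-\varepsilon)/\varepsilon+o(1)$ or $r\ge10/7$. At $\varepsilon=0.7$ the first alternative holds, since (14) covers the whole domain. At $\varepsilon=0.6$ the second holds, since the left side of (14) tends to zero at $r=5/3$. By connectedness, some $\varepsilon_0\in[0.6,0.7]$ has minimizers of both kinds, say $r_1^0\le3/4$ and $r_2^0\ge10/7$.

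Put $\bar\beta=\varepsilon_0^\ell\beta_*(\varepsilon_0)$, so that
$$2K(\varepsilon_0r_i^0)=\bar\beta\bar D(r_i^0),\qquad 2\varepsilon_0K'(\varepsilon_0r_i^0)=\bar\beta\bar D'(r_i^0).\tag{15}$$
Taking $i=1$ gives $\bar\beta\asymp1/N$, and then $\bar D(r_i^0)\asymp N$ for both $i$. At $r_2^0$, the right side of (14) exceeds its minimum by an absolute positive amount. So $\bar D(r_2^0)-N(r_2^0-1)^2$ is at least a positive constant times $N$. Thus
$$(r_2^0)^\Delta\asymp N.\tag{16}$$

By Lemma 5(a), the only zeros of $F$ are $\varepsilon_0r_1^0$, $\varepsilon_0$ and $\varepsilon_0r_2^0$, and each is double. By Proposition 8 and (6), every optimizer just above $\varepsilon_0$ has one large pode, of degree near $\varepsilon_0$, and one or two small podes. Say that a bipodal optimizer has *type $i$* if its small pode has degree near $\varepsilon_0r_i^0$.

**Step 2: a second-order expansion.** Consider step graphons with part sizes proportional to $(1,c_1,c_2)$ and values
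$$p\begin{pmatrix}1&r_1&r_2\\ r_1&\rho_{11}&\rho_{12}\\ r_2&\rho_{12}&\rho_{22}\end{pmatrix}.\tag{17}$$
Here $p=\varepsilon\big(1-2\sum c_i(r_i-1)+O(|c|^2)\big)$ is determined by $e(W)=\varepsilon$. Put
$$\bar h(r)=\sum_ar^{d_a},\qquad G(r,s)=\sum_{(a,b)}r^{d_a-1}s^{d_b-1},$$
the second sum being over ordered adjacent pairs. Sorting maps by the number of vertices sent to the small parts gives $t(W)=p^\ell(1+c_1+c_2)^{-n}Z$, where
$$Z=1+\sum_ic_i\bar h(r_i)+\frac12\sum_{i,j}c_ic_j\Big[\bar h(r_i)\bar h(r_j)-\bar h(r_ir_j)+(\rho_{ij}-r_ir_j)G(r_i,r_j)\Big]+O(|c|^3).$$
Take logarithms and subtract $\ell$ times the same formula for a single edge. For $\Phi=\log(t(W)/\varepsilon^\ell)$, this yields
$$\Phi=\sum_ic_i\bar D(r_i)-\frac12\sum_{i,j}c_ic_j\Big[\bar D(r_ir_j)-(\rho_{ij}-r_ir_j)\big(G(r_i,r_j)-2\ell\big)\Big]+O(|c|^3).\tag{18}$$
Direct expansion also gives
$$I(W)-I(\varepsilon)=2\sum_ic_iK_\varepsilon(\varepsilon r_i)+\sum_{i,j}c_ic_jk_{ij}+O(|c|^3),$$
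where $(k_{ij})$ is the symmetrization of
$$K_\varepsilon(\varepsilon\rho_{ij})+\frac{2\varepsilon}{1-\varepsilon}(r_i-1)(r_j-1)-4K_\varepsilon(\varepsilon r_i)-4\varepsilon r_i(r_j-1)K_\varepsilon'(\varepsilon r_i).$$
For fixed $H$, the errors are uniform while the entries of (17) stay in a compact subset of $(0,1)$.

Let $Q(c)=\sum Q_{ij}c_ic_j$ be the quadratic part of
$$\mathcal L(c)=I(W)-I(\varepsilon)-\bar\beta\Phi.$$
Evaluate $Q$ at $\varepsilon=\varepsilon_0$, $r_i=r_i^0$ and any $\rho_{ij}\in[0,1/\varepsilon_0]$. By (15) and (16), with absolute constants,
$$k_{ij}=O(\Delta),\qquad G(r_i,r_j)+\ell=O(\Delta N),\qquad\bar D(r_1^2)+\bar D(r_1r_2)=O(N),\qquad\bar D(r_2^2)\asymp N^2.$$
Therefore $Q_{11},Q_{12}=O(\Delta)$, while $Q_{22}$ is positive and of order $N$. Since $\bar D(r_1^0)\asymp\bar D(r_2^0)$, we can now fix $\Delta$ so large that, for all these $\rho_{ij}$,
$$Q\big(1/\bar D(r_1^0),\,-1/\bar D(r_2^0)\big)>0.\tag{19}$$

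**Step 3: the two types do not coexist.** Suppose that along a sequence $(\varepsilon,\delta)\to(\varepsilon_0,0)$ there are optimizers $W^1,W^2$ of types 1 and 2 at the same point. In (17), take $r_i$ and $\rho_{ii}$ from $W^i$, and set $\rho_{12}=1$. Then $r_i\to r_i^0$, and we may assume that the $\rho_{ii}$ converge. By (8), the entries stay in a compact subset of $(0,1)$.

The graphons $W^1$ and $W^2$ correspond to $c=(c_1^*,0)$ and $c=(0,c_2^*)$. They have the same value $\Phi_*\asymp\delta$ of $\Phi$ and the same value $\mathcal L_*$ of $\mathcal L$. By (18), $c_i^*\sim\Phi_*/\bar D(r_i^0)$. At the midpoint $c=(c_1^*,c_2^*)/2$,
$$\Phi=\Phi_*+O(\delta^2),\qquad\mathcal L=\mathcal L_*-\tfrac14Q(c_1^*,-c_2^*)+O(\delta^3).$$
By (19), $\mathcal L_*-\mathcal L$ is at least a positive constant times $\delta^2$.

Since $\partial\Phi/\partial c_1\to\bar D(r_1^0)>0$, changing $c_1$ by $O(\delta^2)$ restores $\Phi=\Phi_*$ and keeps $c_1>0$. This changes $\mathcal L$ by only $o(\delta^2)$, because $\partial\mathcal L/\partial c_1\to0$ by (15). We obtain a graphon with the same two densities and smaller $I$, a contradiction.

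**Step 4: conclusion.** In a small open half-disc above $(\varepsilon_0,0)$, let $\mathcal S_i$ be the set of points admitting an optimizer of type $i$. By Step 3, these two sets are disjoint.

They are also relatively closed. Indeed, every optimizer in the half-disc has the form (17) with some $c_i>0$, and $\partial\Phi/\partial c_i>0$. Varying $\varepsilon$ and $c_i$ attains all nearby constraints, so the minimum of $I$ is upper semicontinuous in $(\varepsilon,\delta)$. A limit of type $i$ optimizers at a point of the half-disc is therefore an optimizer. It is nonconstant because $\delta>0$, and so it has type $i$.

Take simple $\varepsilon'<\varepsilon_0<\varepsilon''$ arbitrarily close to $\varepsilon_0$. By Lemma 6 and Section 5, $(\varepsilon',\delta)\in\mathcal S_2$ and $(\varepsilon'',\delta)\in\mathcal S_1$ for all small $\delta>0$. The segment between these points is connected, so it meets the complement of $\mathcal S_1\cup\mathcal S_2$. That complement is open, and on it every optimizer has exactly three podes. ∎

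## 7. Proof of Theorem 4

We follow the reduction to the edge density used in [LIKNY], and use their observation that the supporting gap at the critical point is quartic. Theorem 2(b) supplies the input that was missing at $r_*$.

**A lower bound at the critical point.** Let
$$g(u)=K_{p_*}(u)-K_{p_*}(r_*)-\lambda(u^k-r_*^k),$$
with $\lambda>0$ chosen so that $g'(r_*)=0$. Then
$$u^k\big(g'(u)/u^{k-1}\big)'=\frac1{1-u}-(k-1)K_{p_*}'(u).$$
The right side vanishes at $r_*$ and has derivative $k(u-r_*)/(u(1-u)^2)$. So it is positive apart from a double zero at $r_*$. It follows that $g(u)\ge c(u-r_*)^4$ on $[0,1]$ for some $c>0$.

Suppose $t(W)\ge r_*^\ell$. The generalized Hölder inequality $t(W)\le\|W\|_k^\ell$ (see [LZ]) gives $\iint W^k\ge r_*^k$. Hence
$$\iint K_{p_*}(W)-K_{p_*}(r_*)\ge c\iint(W-r_*)^4.$$
In particular, the constant $r_*$ is the only minimizer of (2) at $(p_*,r_*)$. If moreover $e(W)=\varepsilon\le r_*$, then
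$$0\le\iint W^k-r_*^k\le-kr_*^{k-1}(r_*-\varepsilon)+C\iint(W-r_*)^2.$$
By the Cauchy–Schwarz inequality, there is $c'>0$ with
$$\iint K_{p_*}(W)-K_{p_*}(r_*)\ge c'(r_*-\varepsilon)^2.\tag{20}$$

**Reduction to one variable.** Let $W$ minimize (2), and put $\varepsilon=e(W)$. Then $t(W)=r^\ell$, since otherwise we could move $W$ towards the constant $p$. Comparison with the constant $r$ and Jensen's inequality give $\varepsilon\le r$, with equality only if $W\equiv r$. By compactness, lower semicontinuity and uniqueness at $(p_*,r_*)$, we have $\varepsilon\to r_*$ as $(p,r)\to(p_*,r_*)$.

Now $\iint K_p(W)=K_p(\varepsilon)+I(W)-I(\varepsilon)$. So the minimizers of (2) are exactly the optimizers at $(\varepsilon,r^\ell-\varepsilon^\ell)$ for those $\varepsilon\le r$ near $r_*$ that minimize
$$M_{p,r}(\varepsilon)=K_p(\varepsilon)+(r^\ell-\varepsilon^\ell)\,\frac AB.$$
Here $A/B$ is evaluated on the solution of (11), as in (13). By Theorem 2(b), $M$ is analytic in $(p,r,\varepsilon)$ on a full neighbourhood of $(p_*,r_*,r_*)$.

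**Strict convexity.** For $k$-regular $H$, the only critical point of $P$ in $(0,1)$ is $r_*$. Lemma 5(c) therefore gives $\zeta(r_*)=r_*$, and
$$\beta_*(r_*)=R(r_*,r_*)=\frac1{\ell r_*^\ell}.$$
Consequently
$$M_{p_*,r_*}'(r_*)=\frac1{r_*}-\ell r_*^{\ell-1}\beta_*(r_*)=0.$$
By (20), $M_{p_*,r_*}''(r_*)\ge2c'>0$.

So for $(p,r)$ near $(p_*,r_*)$, the function $M_{p,r}$ is strictly convex on a fixed interval about $r_*$. It has a unique critical point $\varepsilon(p,r)$ there, analytic in $(p,r)$. If $\varepsilon(p,r)\ge r$, the only minimizer of (2) is the constant $r$. Otherwise the only minimizer is the bipodal optimizer of Theorem 2(b) with edge density $\varepsilon(p,r)$ and $H$-density $r^\ell$. Its parameters are analytic in $(p,r)$. ∎
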